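\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{harris}{Harris' theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Kh}{\bs K_{\bs h}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Invariant density estimation from noisy observations]{A short proof of the Bernstein inequality for invariant density estimation from noisy observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maillet and Szymanski proved a Bernstein inequality, with an anisotropic variance bound, for a kernel estimator built from preaveraged noisy observations of an ergodic diffusion. We give a short proof that uses no regeneration, heat kernel estimates, change of measure or spectral gap. Concentration follows from an induction on the Laplace transform. The variance bound follows from a Lipschitz change of variables. The resulting inequality holds under weaker assumptions, has the constant $2$ instead of $32$ in front of the asymptotic variance, and gains one power of the block length in the linear term. A similar change of variables controls the bias and yields the convergence rates.
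\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Consider a $d$-dimensional signal recorded with additive errors,
\[
Y_{i,n}=X_{i\Delta_n}+\tau_n\xi_{i,n},\qquad i=0,\dots,n.
\]
The $\xi_{i,n}$ are independent standard Gaussian vectors. The signal is independent of them and is the stationary solution of
\begin{equation}\label{eq:sde}
\mathrm dX_t=b(X_t)\dd t+\mathrm dW_t .
\end{equation}
The object to be estimated is the invariant density $\mu$ of $X$, when $\Delta_n\to0$ and $T_n=n\Delta_n\to\infty$.

Maillet and Szymanski~\cite{MS} average the data over blocks of $p$ observations and apply a kernel estimator to the averages. Their Theorem~1 is a Bernstein inequality for this estimator, together with a bound on the asymptotic variance appearing in it. Our purpose is to prove that theorem directly. We also rederive their convergence rates \cite[Propositions~7--10]{MS}.

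\subsection{Motivation and related work}
Without noise, kernel estimation of $\mu$ was studied in \cite{DR,Str} for a continuous record and in \cite{AG} for discrete data. There the variance is controlled by treating short and long lags separately, and we keep this scheme.

With noise, the proof in \cite{MS} has two substantial parts. Concentration is deduced from a theorem of Lema\'nczyk~\cite{Lem}, which rests on Nummelin splitting and on inequalities for randomly stopped one-dependent sums. To apply it, the regeneration times of a lifted chain in $\R^{2d}$ must be controlled uniformly in the block length. The variance is bounded by transferring the heat kernel estimates of \cite{MPZ} to block averages. This takes a Girsanov density evaluated at an anticipating point, a time reversal and a Poincar\'e inequality.

The other Bernstein inequalities known to us do not give the same statement. The mixing approach of \cite{MPR} replaces the asymptotic variance by a sum of absolute covariances. Spectral and resolvent methods \cite{Pau,Zhu} need a gap condition in $L^2$ and, without reversibility, also give a variance proxy. The closest in method is \cite{DMNSS}, where repeated use of the Poisson equation gives moment bounds led by the asymptotic variance, with an extra term of order $N^{1/4}$ for a sum of $N$ terms.

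Our ingredients have classical origins. The corrector added to the partial sums is a truncation of Gordin's martingale approximation~\cite{Gor}. Discarding the latest summands in order to use mixing is customary in Lindeberg-type arguments for dependent variables; see \cite{Rio,Del}. Freezing a Brownian bridge and moving its endpoint is a simple case of the stratification method~\cite{DLS}. Scaling and parity are used as in small-time expansions of heat kernels~\cite{Wat}.

\subsection{Contributions}
\begin{itemize}
\item \textbf{Concentration by induction.} We estimate the Laplace transform of the corrected sum together with its version weighted by a Lyapunov function. This gives a Bernstein inequality for stationary $V$-uniformly ergodic chains whose Gaussian term is exactly that of the central limit theorem (Proposition~\ref{prop:bernstein}).
\item \textbf{Density bounds from one Lipschitz estimate.} Over a short time, an average of the path depends almost affinely on the starting point and on the Brownian endpoint. All the density bounds we need follow from this (Lemma~\ref{lem:density}).
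\item \textbf{Bias by Taylor's formula.} Indexing paths by their average gives an exact formula for the density of a block average, which we then expand (Proposition~\ref{prop:expansion}).
\end{itemize}
The only ergodic result we import is Harris' theorem, which is also used in \cite{MS} and has an elementary proof in~\cite{HM}.

\subsection{Organization of the paper}
Section~\ref{sec:model} lists the assumptions and Section~\ref{sec:hidden} the probabilistic tools. Section~\ref{sec:estimation} states the main theorem and Section~\ref{sec:rates} the rates. Section~\ref{sec:remarks} discusses two boundary cases in which the formulas of \cite{MS} need a correction. Appendices~\ref{app:lemmas}--\ref{app:main} contain the whole proof of the main theorem. Appendices~\ref{app:expansion} and~\ref{app:rates} concern only the rates.

\section{Statistical and probabilistic framework}\label{sec:model}

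\subsection{Notation}
We write $\mu(\varphi)=\int\varphi\dd\mu$, and $\|\omega\|$ for the supremum norm of a path. The semigroup of \eqref{eq:sde} is $(P_t)$. The symbol $\PP_y$ refers to the process started at $y$, and $\PP$, $\E$ to the stationary process. Positive constants $C,c$ depend only on $d$, on the constants of Assumption~\ref{ass:drift} and, when it is involved, on the kernel.

\subsection{The probabilistic diffusion model}
The main theorem needs a single assumption.

\begin{assumption}\label{ass:drift}
There are $b_0,b_1,b_2,b_3>0$ such that $|b(0)|\le b_0$, $b$ is $b_1$-Lipschitz, and $\langle b(y),y\rangle\le-b_2|y|+b_3$ for all $y$.
\end{assumption}

Smoothness enters only through the bias. A map is called $\mathcal C^a$ if it has $\lfloor a\rfloor$ continuous derivatives, which are bounded on bounded sets, those of top order being $(a-\lfloor a\rfloor)$-H\"older there.

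\begin{assumption}\label{ass:smooth}
For some $2\le\beta\le\alpha_1\le\dots\le\alpha_d$, the drift is $\mathcal C^{\beta-1}$ and $\mu$ is $\mathcal C^\beta$. For each $i$, the derivatives $\partial_i^k\mu$, $k\le\lfloor\alpha_i\rfloor$, are bounded by $\mathcal L_i$, and the last one is $(\alpha_i-\lfloor\alpha_i\rfloor)$-H\"older in the $i$-th variable with constant $\mathcal L_i$. Finally, $\tau_n\le\tau^*$.
\end{assumption}

Both assumptions hold in the model of \cite{MS}, that is, for drifts in their class $\Sigma(\bs{\mathfrak b})$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ are used only for the rates. Their constants may also depend on the evaluation point $x$, on the weights \eqref{eq:weights}, and on the data of Assumption~\ref{ass:smooth}, including the norms of $b$ and $\mu$ on a ball of radius $C(1+|x|)$.

For $d\ge3$ we use the three cases of \cite{MS},
\[
D_1=\{\alpha_2<\alpha_3\},\qquad D_2=\{\alpha_1=\alpha_2=\alpha_3\},\qquad D_3=\{\alpha_1<\alpha_2=\alpha_3\},
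\]
and $k_0$ is the number of indices $i$ with $\alpha_i=\alpha_1$.

\subsection{The statistical model}
For an integer $p\ge1$, put
\[
\delta=p\Delta_n,\qquad N=\lfloor n/p\rfloor,\qquad \tilde\tau=\tau_n/\sqrt p .
\]
The first two are called $h_p$ and $n_p$ in \cite{MS}. The preaveraged data are
\[
\bar Y_k=\frac1p\sum_{i=0}^{p-1}Y_{kp+i,n}=U_k+\tilde\tau\zeta_k,
\qquad U_k=\frac1p\sum_{i=0}^{p-1}X_{k\delta+i\Delta_n},
\]
with $(\zeta_k)$ independent standard Gaussian vectors, independent of $X$. We write $\E_k$ for conditional expectation given $\mathcal G_k=\sigma(X_s,\ s\le k\delta;\ \zeta_j,\ j<k)$.

\section{Probabilistic structure of the hidden process}\label{sec:hidden}

Assumption~\ref{ass:drift} is in force from now on, and $t_0=\min\{1,1/(5b_1)\}$.

\subsection{Density bounds and ergodicity}

\begin{lemma}\label{lem:density}
Let $0<t\le t_0$, let $m$ be a probability measure on $[0,t]$, and let $U=\int X_s\,m(\mathrm ds)$.
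\begin{enumerate}
\item[(i)] If $X_0$ has a density bounded by $L$, then, conditionally on $W$, $U$ has a density bounded by $2^dL$.
\item[(ii)] If $m$ is carried by $[t/2,t]$, then under each $\PP_y$ any $j$ coordinates of $U$ have a joint density bounded by $Ct^{-j/2}$.
\item[(iii)] For each $r>0$ there is $\kappa_r>0$, depending only on $r,d,b_0,b_1$, such that $P_{t_0}(y,\cdot)$ dominates $\kappa_r$ times the uniform law on the unit ball whenever $|y|\le r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ergodic}
Let $V(y)=\exp(b_2\sqrt{1+|y|^2})$. The diffusion has a unique invariant law $\mu$. Its density is bounded by $C$, $\mu(V)\le C$, and
\[
|P_t\varphi-\mu(\varphi)|\le Ce^{-ct}V\qquad\text{for all }t\ge0\text{ and }|\varphi|\le V .
\]
\end{lemma}

\subsection{Concentration of block functionals}
In the next statement the chain and the filtration are arbitrary. The summand $f_k$ may depend on everything that happens during step $k$, so no lifted chain is needed.

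\begin{proposition}\label{prop:bernstein}
Let $(\Upsilon_k)$ be a stationary Markov chain with kernel $P$ and marginal law $\mu$, adapted to a filtration $(\mathcal G_k)$. Let $f_k$ be centred and $\mathcal G_{k+1}$-measurable, with $|f_k|\le M$. Suppose that the law of $(f_k,\Upsilon_{k+1})$ given $\mathcal G_k$ is a function of $\Upsilon_k$, the same for all $k$. Suppose also that, for some $V\ge1$ with $A=\mu(V)<\infty$, some $R\ge1$ and some $\gamma>0$,
\begin{equation}\label{eq:mixing}
|P^j\varphi-\mu(\varphi)|\le Re^{-\gamma j}V\qquad\text{for all }j\ge0\text{ and }|\varphi|\le V .
\end{equation}
Put $\sigma^2=\E f_0^2+2\sum_{j\ge1}\E[f_0f_j]$. Then, for $N\ge1$, $t>0$ and $\ell=\lceil\gamma^{-1}\log(4RAN)\rceil$,
\[
\PP\Big(\Big|\sum_{k=0}^{N-1}f_k\Big|>t\Big)\le13\exp\Big(-\frac{t^2}{2N\sigma^2+12M\ell t}\Big).
\]
\end{proposition}

\subsection{Invariant measure of the preaveraged process}

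\begin{proposition}\label{prop:expansion}
Let Assumption~\ref{ass:smooth} hold and fix $x\in\R^d$. For $\delta\le t_0$, the variable $U_0$ has a density $m_{p,\delta}\le C$, and
\[
m_{p,\delta}(y)=\mu(y)+\sum_{1\le j<\beta/2}c_{j,p}(y)\,\delta^j+O(\delta^{\beta/2}),
\]
uniformly in $p\ge1$ and $|y-x|\le1$. The coefficients $c_{j,p}$ do not depend on $\delta$.
\end{proposition}

\section{Estimation of the invariant measure}\label{sec:estimation}

\subsection{Construction of the estimator}
Both estimators below are those of \cite{MS}. Let $K:\R\to\R$ be bounded and integrable, with $\int K=1$. For $\bs h\in(0,1]^d$ put $\Kh(y)=\prod_ih_i^{-1}K(y_i/h_i)$ and
\[
\widehat\nu_{n,\bs h,p}(x)=\frac1N\sum_{k=0}^{N-1}F_k,\qquad F_k=\Kh(x-\bar Y_k).
\]

For the rates, one also requires that $|K(y)|\le C_Ke^{-c_Ky^2}$ and that the moments of $K$ of orders $1,\dots,l-1$ vanish, where $l\ge\lceil\alpha_d\rceil$. The Richardson weights $(a_i)_{0\le i\le q}$, with $q\ge\lceil\beta/2\rceil-1$, and the deconvolution weights $(u_i)_{0\le i\le l}$ solve the Vandermonde-type systems
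\begin{equation}\label{eq:weights}
\sum_ia_i2^{ij}=\mathbf 1_{j=0}\quad(0\le j<\beta/2),\qquad
\sum_iu_i\,\E[(i-\zeta)^j]=\mathbf 1_{j=0}\quad(0\le j\le l),
\end{equation}
where $\zeta$ is a standard Gaussian variable. Let $\widehat\nu^{(j)}$ be the estimator above computed from every $j$-th observation, with the same $p$. For $p\ge2$,
\[
\widehat\mu_{n,\bs h,p}(x)=\sum_{\bs\gamma\in\{0,\dots,l\}^d}u_{\gamma_1}\cdots u_{\gamma_d}\sum_{i=0}^qa_i\,\widehat\nu^{(2^i)}(x+\tilde\tau\bs\gamma).
\]
For $p=1$ the inner sum is replaced by $\widehat\nu^{(1)}(x+\tilde\tau\bs\gamma)$.

\subsection{Properties of the estimator}
Let $H=\prod_ih_i$, $\Lambda=\sum_i|\log h_i|$ and
\[
J(\bs h)=\begin{cases}
1+\Lambda&\text{if }d\le2,\\
(1+\Lambda)\prod_{i\ge3}h_i^{-1}&\text{in case }D_1,\\
(h_1\cdots h_{k_0})^{2/k_0}H^{-1}+\Lambda&\text{in case }D_2,\\
(h_2h_3)^{-1/2}\prod_{i\ge4}h_i^{-1}+\Lambda&\text{in case }D_3.
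\end{cases}
\]
The asymptotic variance is $\mathbb V=\Var(F_0)+2\sum_{k\ge1}\Cov(F_0,F_k)$.

\begin{theorem}[Bernstein inequality]\label{th:main}
Let Assumption~\ref{ass:drift} hold and fix $h_0>0$. There are constants $C_B$, depending only on $d,b_0,\dots,b_3,h_0$, and $C_V$, depending only on $d,b_0,\dots,b_3,K$, such that the following holds for all $x\in\R^d$, $\bs h\in(0,1]^d$, $p\ge1$ and $\tau_n\ge0$.
\begin{enumerate}
\item[(i)] If $\delta\le h_0$ and $N\ge2$, then for every $\varepsilon>0$,
\[
\PP\big(|\widehat\nu_{n,\bs h,p}(x)-\E\widehat\nu_{n,\bs h,p}(x)|>\varepsilon\big)
\le13\exp\Big(-\frac{N^2\varepsilon^2}{2N\mathbb V+C_B\,\delta^{-1}\varepsilon\|\Kh\|_\infty N\log N}\Big).
\]
\item[(ii)] If $\delta\le t_0/2$, then
\[
\max\big\{\mathbb V,\ N\Var(\widehat\nu_{n,\bs h,p}(x))\big\}\le C_V\Big(\frac1H+\frac{J(\bs h)}{\delta}\Big).
\]
\end{enumerate}
For $d\ge3$, part (ii) is valid with each of the three formulas for $J$ and any $3\le k_0\le d$, whatever the smoothness of $\mu$.
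\end{theorem}

\begin{remark}[Comparison with Theorem~1 of \cite{MS}]
That theorem assumes $p^2\Delta_n\le c_\star$ for a suitable constant $c_\star$. With $c_\star=t_0/2$, this implies $\delta\le t_0/2$. Its exponent has $32$ and $\delta^{-2}$ where (i) has $2$ and $\delta^{-1}\le h_0\delta^{-2}$, so its tail bound follows from~(i).

The bound in (ii) is the quantity $v^2$ of \cite{MS} in cases $D_2$ and $D_3$. For $d=2$, $v^2$ has $|\log\delta|+\Lambda$ in place of $1+\Lambda$, so (ii) is at least as strong. For $d=1$ and in case $D_1$, $v^2$ has $\Lambda$ in place of $1+\Lambda$. The two are equivalent when $\bs h$ stays away from $(1,\dots,1)$, for instance when $H\le1/2$. At that point the bound with $\Lambda$ is false; see Section~\ref{sec:remarks}.
\end{remark}

\section{Upper bounds and hyper-parameter choice}\label{sec:rates}

Put $\varsigma=\sum_i1/\alpha_i$ and $\varsigma'=\sum_{i\ge3}1/\alpha_i$. Let $L_n=\log T_n$ if $d\le2$ or in case $D_1$, and $L_n=1$ otherwise. Define
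\[
r_n=\begin{cases}T_n^{-1/2}&\text{if }d\le2,\\ (L_n/T_n)^{1/(2+\varsigma')}&\text{if }d\ge3,\end{cases}
\qquad w_n=L_n\,r_n^{\varsigma-\varsigma'},\qquad v_n=\frac{L_n}{T_n\,r_n^{\varsigma'}} .
\]
Then $w_n$ and $v_n$ are the threshold $w_n^{HF}$ and the rate $v_n^{HF}$ of \cite{MS}. The tuning proposed there is
\[
p^*=\big\lceil(\tau_n^{2\alpha_1}\Delta_n^{-\beta})^{1/(\alpha_1+\beta)}\big\rceil\vee1,
\qquad h_i^*=r^{1/\alpha_i},\qquad
r=\begin{cases}r_n&\text{if }p^*\Delta_n\le w_n,\\ (p^*/n)^{1/(2+\varsigma)}&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Convergence rates]\label{th:rates}
Under Assumptions~\ref{ass:drift} and~\ref{ass:smooth}, for each $x$ and all large $n$,
\[
\E\big[|\widehat\mu_{n,\bs h^*,p^*}(x)-\mu(x)|^2\big]\lesssim
\begin{cases}
v_n+\tau_n^{2\alpha_1}&\text{if }\tau_n^{2\alpha_1}\le\Delta_n^\beta,\ p^*\Delta_n\le w_n,\\
v_n+(\tau_n^2\Delta_n)^{\frac{\alpha_1\beta}{\alpha_1+\beta}}&\text{if }\tau_n^{2\alpha_1}\ge\Delta_n^\beta,\ p^*\Delta_n\le w_n,\\
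n^{-\frac2{2+\varsigma}}+\tau_n^{2\alpha_1}+v_n\mathbf 1_{d=2}&\text{if }\tau_n^{2\alpha_1}\le\Delta_n^\beta,\ p^*\Delta_n>w_n,\\
(\tau_n^2\Delta_n)^{\frac{\alpha_1\beta}{\alpha_1+\beta}}&\text{if }\tau_n^{2\alpha_1}\ge\Delta_n^\beta,\ p^*\Delta_n>w_n.
\end{cases}
\]
\end{theorem}

These are the four rates of \cite[Propositions~7--10]{MS}, apart from the term $v_n\mathbf 1_{d=2}$. That term matters only when $w_n<\Delta_n\le w_n(\log T_n)^{\varsigma/2}$, and the next section shows that it cannot be dropped.

\section{Concluding remarks}\label{sec:remarks}

Both departures from the formulas of \cite{MS} are forced by the Ornstein--Uhlenbeck drift $b(y)=-y/2$, with $\tau_n=0$ and $p=1$.

\subsection*{Bandwidths equal to one}
Take $\bs h=(1,\dots,1)$. The Hermite expansion of the nonconstant function $\Kh(x-\cdot)$ gives $\Cov(F_0,F_k)=\sum_{j\ge1}c_je^{-jk\Delta_n/2}$, with $c_j\ge0$ not all zero. Hence $\mathbb V\to\infty$ as $\Delta_n\to0$. If $1+\Lambda$ could be replaced by $\Lambda$ in Theorem~\ref{th:main}, then $\mathbb V$ would stay bounded.

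\subsection*{The threshold in dimension two}
Take $d=2$, $\alpha_1=\alpha_2=2$, $x=0$, the Gaussian kernel and $\Delta_n=2w_n$. Then $\widehat\mu=\widehat\nu$, both bandwidths equal $h=n^{-1/6}$, and
\[
4\pi^2\Cov(F_0,F_k)=\frac1{(1+h^2)^2-e^{-k\Delta_n}}-\frac1{(1+h^2)^2}.
\]
This is positive, and at least $c/(h^2+k\Delta_n)$ when $k\Delta_n\le1$. So the variance of the estimator is at least $c\log(T_n)/T_n$. This is of larger order than $n^{-2/(2+\varsigma)}=n^{-2/3}\asymp(\log T_n)^{2/3}/T_n$.

\appendix

\section{Proof of Lemmas~\ref{lem:density} and~\ref{lem:ergodic}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:density}}
For a continuous path $\omega$ on $[0,t]$, let $X(\omega)$ solve $X_s=\omega_s+\int_0^sb(X_u)\dd u$. The diffusion is $X(X_0+W)$. Since $b_1t\le1/5$, we have $\|X(\omega)\|\le\frac54(\|\omega\|+b_0)$ and $\|X(\omega)-X(\omega')\|\le\frac54\|\omega-\omega'\|$. Inserting the second bound in the equation gives
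\begin{equation}\label{eq:lip}
\big\|X(\omega)-X(\omega')-(\omega-\omega')\big\|\le\tfrac14\|\omega-\omega'\| .
\end{equation}
We combine this with the fact that an $a$-Lipschitz map between subsets of $\R^j$ multiplies volume by at most $a^j$.

(i) Fix $W$. By \eqref{eq:lip}, the map $X_0\mapsto U$ is injective with a $\frac43$-Lipschitz inverse. Taking preimages therefore multiplies volume by at most $(4/3)^d$.

(ii) Write $W_s=B_s+(s/t)w$, where $w=W_t$ is independent of the bridge $B$. Fix $y$ and $B$, and regard $U$ as a function $\Phi(w)$. With $\kappa=\int(s/t)\,m(\mathrm ds)\ge1/2$, \eqref{eq:lip} gives
\[
|\Phi(w)-\Phi(w')-\kappa(w-w')|\le\tfrac14|w-w'| .
\]
Let $I$ be a set of $j$ indices, and fix the coordinates of $w$ outside $I$ as well. The map $w_I\mapsto\Phi(w)_I$ is injective with a $4$-Lipschitz inverse, and the density of $w_I$ is at most $t^{-j/2}$. So $U_I$ has a density bounded by $4^jt^{-j/2}$.

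(iii) Take $t=t_0$ and $U=X_{t_0}$, so that $\kappa=1$. Then $\Phi$ is the identity plus a $\frac14$-Lipschitz map. It is therefore a $\frac54$-Lipschitz bijection of $\R^d$ with a $\frac43$-Lipschitz inverse. The event $\{\|B\|\le1\}$ has positive probability, and on it $|\Phi(0)|\le\frac54(r+1+b_0)$. On this event, the preimage of a Borel subset $E$ of the unit ball has volume at least $(4/5)^d$ times that of $E$, and lies in a centred ball whose radius depends only on $r$ and $b_0$. The density of $w$ is bounded below on that ball. \qed

\subsection{Proof of Lemma~\ref{lem:ergodic}}
We use the following form of \cite[Theorems~1.2, 1.3 and~3.2]{HM}.

\begin{harris}
Let $P$ be a Markov kernel and $V\ge1$. Suppose that $PV\le aV+a'$ with $a\in(0,1)$, and that $P(y,\cdot)\ge\kappa\nu$ whenever $V(y)\le v$, for some probability measure $\nu$, some $\kappa\in(0,1)$ and some $v>2a'/(1-a)$. Then $P$ has a unique invariant law $\mu$, $\mu(V)\le a'/(1-a)$, and $|P^j\varphi-\mu(\varphi)|\le C'\varrho^jV$ for $|\varphi|\le V$. The constants $C'$ and $\varrho<1$ depend only on $a,a',\kappa,v$.
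\end{harris}

Differentiating $V$ gives
\[
\frac{b\cdot\nabla V+\frac12\Delta V}{V}(y)\le b_2\,\frac{-b_2|y|+b_3+d/2}{\sqrt{1+|y|^2}}+\frac{b_2^2}2 ,
\]
and the right side tends to $-b_2^2/2$ at infinity. Hence $b\cdot\nabla V+\frac12\Delta V\le-cV+C$, and It\^o's formula with localization yields $P_tV\le e^{-ct}V+C$. By Lemma~\ref{lem:density}(iii), Harris' theorem applies to $P_{t_0}$. Its invariant law $\mu$ is invariant for every $P_s$, because $\mu P_s$ is again $P_{t_0}$-invariant. For $t=jt_0+s$ with $0\le s<t_0$, apply the theorem to $P_s\varphi$, which is bounded by $CV$ in absolute value. Finally, $\mu=\mu P_{t_0}$ has a density bounded by $C$, by Lemma~\ref{lem:density}(ii). \qed

\section{Proof of Proposition~\ref{prop:bernstein}}\label{app:bernstein}

Write $\E_k=\E[\,\cdot\,|\mathcal G_k]$, $S_k=f_0+\dots+f_{k-1}$ and $\eta=Re^{-\gamma\ell}$. The choice of $\ell$ gives $4A\eta\le1/N$ and $\ell\ge1/\gamma$. Since $\E_kf_k$ is a fixed centred function of $\Upsilon_k$, bounded by $M$, \eqref{eq:mixing} gives
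\begin{equation}\label{eq:decay}
|\E_kf_{k+j}|\le MRe^{-\gamma j}V(\Upsilon_k),\qquad |\E[f_0f_{j+1}]|\le M^2RAe^{-\gamma j}\qquad(j\ge0).
\end{equation}
In particular, $\sigma^2=\lim_k\E[S_k^2]/k\ge0$.

\medskip\noindent\textit{Step 1: a bounded corrector.}
Set
\[
g_k=\sum_{j=0}^{\ell-1}\E_kf_{k+j},\qquad Z_k=S_k+g_k=\E_kS_{k+\ell},\qquad D_k=Z_{k+1}-Z_k=f_k+g_{k+1}-g_k .
\]
Here $g_k$ is a fixed function of $\Upsilon_k$, and $|g_k|\le M\ell$. Therefore
\begin{equation}\label{eq:slow}
|Z_k-Z_j|\le3M\ell\qquad\text{whenever }|k-j|\le\ell .
\end{equation}
The conditional mean $e_k=\E_kD_k=\E_kf_{k+\ell}$ satisfies $|e_k|\le M\eta V(\Upsilon_k)$. From $\E_0[f_0+g_1]=g_0+e_0$ and $\E g_1^2=\E g_0^2$ we get
\[
\E D_0^2=\E[(f_0+g_1)^2]-\E g_0^2-2\E[e_0g_0]=\E f_0^2+2\sum_{j=1}^{\ell}\E[f_0f_j]-2\E[e_0g_0].
\]
Now use \eqref{eq:decay} for the lags $j>\ell$, together with $(1-e^{-\gamma})^{-1}\le1+1/\gamma\le2\ell$. This gives
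\begin{equation}\label{eq:D2}
\E D_0^2\le\sigma^2+4\ell M^2A\eta+2\ell M^2A\eta\le\sigma^2+2M^2\ell^2/N .
\end{equation}

\medskip\noindent\textit{Step 2: the induction.}
Let $0<\lambda\le1/(6M\ell)$ and $\rho=e^{3\lambda M\ell}\le\sqrt e<2$. Put
\[
\phi_k=\E e^{\lambda Z_k},\qquad \psi_k=\E\big[e^{\lambda Z_k}V(\Upsilon_k)\big].
\]
For $k\ge\ell$, \eqref{eq:slow} gives $e^{\lambda Z_k}\le\rho\,e^{\lambda Z_{k-\ell}}$. Conditioning on $\mathcal G_{k-\ell}$ and using \eqref{eq:mixing}, we obtain
\begin{equation}\label{eq:key}
\E\big[e^{\lambda Z_k}\varphi(\Upsilon_k)\big]\le\rho\,\big(\mu(\varphi)\phi_{k-\ell}+\eta\,\psi_{k-\ell}\big)\qquad\text{for }0\le\varphi\le V .
\end{equation}
We claim that, for all $k\ge0$,
\begin{equation}\label{eq:claim}
\phi_k\le m_k\quad\text{and}\quad\psi_k\le4Am_k,\qquad\text{where }m_k=2\Big(1+\frac{\rho^2\lambda^2\sigma^2}2+\frac1N\Big)^k .
\end{equation}
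For $k\le\ell$ this holds because $\lambda Z_k\le2\lambda M\ell<\log2$. Suppose it holds up to some $k\ge\ell$. Then $\phi_j\le m_k$ and $\eta\psi_j\le m_k/N$ for all $j\le k$. Taking $\varphi=V$ in \eqref{eq:key} at time $k+1$ gives
\[
\psi_{k+1}\le2(Am_k+m_k/N)\le4Am_{k+1}.
\]
Next, $e^{\lambda D_k}\le1+\lambda D_k+\frac12\rho\lambda^2D_k^2$ by \eqref{eq:slow}. Also $\E_kD_k^2=9M^2\ell^2\varphi(\Upsilon_k)$ for a fixed function $0\le\varphi\le1$. Using \eqref{eq:key} for this $\varphi$, and then \eqref{eq:D2},
\begin{align*}
\phi_{k+1}&\le\phi_k+\lambda M\eta\,\psi_k+\frac{\rho^2\lambda^2}2\big(\E D_0^2\,\phi_{k-\ell}+9M^2\ell^2\eta\,\psi_{k-\ell}\big)\\
&\le m_k\Big(1+\frac{\rho^2\lambda^2\sigma^2}2+\frac{\lambda M+\frac{11}2\rho^2(\lambda M\ell)^2}{N}\Big)\le m_{k+1},
\end{align*}
because $\frac16+\frac{11e}{72}<1$. This proves \eqref{eq:claim}.

\medskip\noindent\textit{Step 3: conclusion.}
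Since $S_N\le Z_N+M\ell$, \eqref{eq:claim} gives
\[
\E e^{\lambda S_N}\le2e^{7/6}\exp\big(N\rho^2\lambda^2\sigma^2/2\big).
\]
Choose $\lambda=t/(N\sigma^2+6M\ell t)$. Then $N\sigma^2\lambda=t(1-6\lambda M\ell)\le t/\rho^2$, so Markov's inequality yields $\PP(S_N>t)\le2e^{7/6}e^{-\lambda t/2}$. The same bound holds for $-S_N$, and $4e^{7/6}<13$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\subsection{The tail bound}
Apply Proposition~\ref{prop:bernstein} with $\Upsilon_k=X_{k\delta}$, $f_k=F_k-\E F_0$, $M=2\|\Kh\|_\infty$ and $t=N\varepsilon$. By Lemma~\ref{lem:ergodic}, \eqref{eq:mixing} holds with $\gamma=c\delta$ and $R,A\le C$. We have $\sigma^2=\mathbb V$, and $\ell\le C(1+h_0)\delta^{-1}\log N$ when $\delta\le h_0$ and $N\ge2$. This is (i).

\subsection{The variance bound}
Both quantities in (ii) are at most $2\sum_{k\ge0}|\Cov(F_0,F_k)|$. Define
\[
\Gamma(t)=\prod_{i=1}^d\min\{h_i^{-1},t^{-1/2}\},\qquad0<t\le1 .
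\]
This function is nonincreasing, $\Gamma(1)=1$, and $\Gamma(at)\le a^{-d/2}\Gamma(t)$ for $a\le1$.

By Lemmas~\ref{lem:density}(i) and~\ref{lem:ergodic}, the density of $U_0$, and hence that of $\bar Y_0$, is bounded by $C$. So $\E|F_0|\le C$ and $\E F_0^2\le C/H$. The lags $k=0,1$ therefore contribute at most $C/H$.

Let $k\ge2$. Put $j=\min\{k,\lfloor t_0/\delta\rfloor\}\ge2$ and $t=j\delta$, so that $\frac12t_0(k\delta\wedge1)\le t\le t_0$. Restart the diffusion at time $(k+1-j)\delta$. In the new clock, block $k$ lies in $[t-\delta,t]\subset[t/2,t]$. In the product defining $F_k$, bound each factor with $h_i>\sqrt t$ by $\|K\|_\infty/h_i$. Integrate the other factors by Lemma~\ref{lem:density}(ii), with $\zeta_k$ fixed. This gives
\begin{equation}\label{eq:smoothing}
\E_{k+1-j}|F_k|\le C\,\Gamma(t)\le C\,\Gamma(k\delta\wedge1).
\end{equation}
As $F_0$ is $\mathcal G_{k+1-j}$-measurable, $|\Cov(F_0,F_k)|\le\E|F_0F_k|+(\E|F_0|)^2\le C\,\Gamma(k\delta\wedge1)$. By \eqref{eq:decay}, we also have $|\Cov(F_0,F_k)|\le CH^{-2}e^{-ck\delta}$. Comparing the sum with an integral,
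\begin{equation}\label{eq:covsum}
\sum_{k\ge2}|\Cov(F_0,F_k)|\le\frac C\delta\Big(\int_0^1\Gamma(t)\dd t+\int_1^\infty\min\{1,H^{-2}e^{-ct}\}\dd t\Big)
\le\frac C\delta\Big(\int_0^1\Gamma(t)\dd t+\Lambda\Big).
\end{equation}

It remains to integrate $\Gamma$. For $d=1$ the integral is at most $2$. In general, write $G_j=\prod_{i>j}h_i^{-1}$. Splitting each integral where the two terms of the minimum agree, we find
\begin{align*}
\int_0^1\Gamma&\le G_2\int_0^1\min\{(h_1h_2)^{-1},t^{-1}\}\dd t\le(1+\Lambda)G_2&&(d\ge2),\\
\int_0^1\Gamma&\le G_j\int_0^\infty\min\{(h_1\cdots h_j)^{-1},t^{-j/2}\}\dd t\le3(h_1\cdots h_j)^{2/j}H^{-1}&&(3\le j\le d),\\
\int_0^1\Gamma&\le G_3\int_0^\infty t^{-1/2}\min\{(h_2h_3)^{-1},t^{-1}\}\dd t=4(h_2h_3)^{-1/2}G_3&&(d\ge3).
\end{align*}
The first line covers $d=2$ and $D_1$, the second with $j=k_0$ covers $D_2$, and the third covers $D_3$. \qed

\section{Proof of Proposition~\ref{prop:expansion}}\label{app:expansion}

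For $\chi\in C([0,1];\R^d)$, put
\[
\bar\chi=\frac1p\sum_{i=0}^{p-1}\chi_{i/p},\qquad\Pi\chi=\chi-\bar\chi,\qquad\mathcal I(\chi)_s=\int_0^sb(\chi_u)\dd u .
\]
Let $B$ be a Brownian motion independent of $X_0$. By scaling, $(X_{\delta s})_{s\le1}$ has the law of the solution of $\chi=X_0+\epsilon B+\epsilon^2\mathcal I(\chi)$, for either choice of sign in $\epsilon=\pm\sqrt\delta$.

\medskip\noindent\textit{Step 1: an exact formula.}
Fix a path $\omega$ with $\omega_0=0$ and a number $0\le\eta\le t_0$. A path satisfies $\chi=\chi_0+\omega+\eta\,\mathcal I(\chi)$ and $\bar\chi=y$ if and only if
\begin{equation}\label{eq:fixed}
\chi=y+\Pi\omega+\eta\,\Pi\,\mathcal I(\chi).
\end{equation}
The right side is a contraction in $\chi$ with ratio at most $2b_1\eta\le2/5$. Its fixed point is thus $\frac53$-Lipschitz in $y$, and $\|\chi\|\le C(1+|y|+\|\omega\|)$. The map $\mathcal I$ is $\mathcal C^{\beta-1}$ in the Fr\'echet sense, because $b$ is. The fixed point of a uniform contraction that is jointly $k$ times continuously differentiable is $k$ times continuously differentiable in the parameters \cite[Chapter~2, Theorem~2.2]{CH}. We apply this with $k=\lfloor\beta\rfloor-1\ge1$.

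Set $Q(y,\omega,\eta)=\overline{\mathcal I(\chi)}$. The starting point that produces the average $y$ is $\chi_0=y-\bar\omega-\eta Q$, and $\eta Q$ is $\frac13$-Lipschitz in $y$. A change of variables, with $B$ fixed, gives
\begin{equation}\label{eq:density}
m_{p,\delta}(y)=\E\,G(y,\epsilon B,\epsilon^2),\qquad
G(y,\omega,\eta)=\mu(y-\bar\omega-\eta Q)\det(\mathrm{Id}-\eta D_yQ),
\end{equation}
and $0\le G\le C$.

\medskip\noindent\textit{Step 2: a deterministic expansion.}
All bounds in this step are uniform in $p$, $|y-x|\le1$, $\|\omega\|\le1$ and $\theta\in(0,1]$. Consider the fixed point with parameters $(y,t\omega,t^2\theta)$ as a function of $(y,t)$, for $t^2\le t_0$. It stays in a bounded set.

Differentiate \eqref{eq:fixed} $j$ times, for $1\le j\le k$. Each derivative of $\chi$ of order $j$ is obtained by applying $(\mathrm{Id}-t^2\theta\,\Pi D\mathcal I(\chi))^{-1}$ to a polynomial expression in $t$, $\theta$, $\omega$, the lower derivatives of $\chi$, and $D^i\mathcal I(\chi)$ for $i\le j$. This inverse has norm at most $5/3$ and is a Lipschitz function of $t^2\theta D\mathcal I(\chi)$. By induction, the derivatives up to order $k$ are bounded and $(\beta-\lfloor\beta\rfloor)$-H\"older.

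Hence $Q$ and $D_yQ$ have bounded $\mathcal C^{\beta-2}$ norms in $t$. They enter $G$ only after multiplication by $t^2\theta$, and these products are polynomials in $t$ up to $O(|t|^\beta)$. Taylor's formula for $\mu$ then gives
\begin{equation}\label{eq:taylor}
G(y,t\omega,t^2\theta)=\mu(y)+\sum_{1\le j<\beta}g_j(y,\omega,\theta)\,t^j+O(|t|^\beta),
\end{equation}
with bounded measurable coefficients. The estimate remains true for $t_0\le t^2\le t_0/\theta$, since there $G$ and each monomial are separately $O(|t|^\beta)$.

\medskip\noindent\textit{Step 3: conclusion.}
Let $\rho=1+\|B\|$, which has moments of all orders. Apply \eqref{eq:taylor} with $\omega=B/\rho$, $\theta=\rho^{-2}$ and $t=\epsilon\rho$. By \eqref{eq:density},
\[
m_{p,\delta}(y)=\mu(y)+\sum_{1\le j<\beta}\epsilon^j\,\E\big[\rho^jg_j(y,B/\rho,\rho^{-2})\big]+O(\delta^{\beta/2}).
\]
Averaging over $\epsilon=\pm\sqrt\delta$ removes the odd powers. \qed

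\section{Proof of Theorem~\ref{th:rates}}\label{app:rates}

Write $p=p^*$ and $\bs h=\bs h^*$. If $\tau_n^{2\alpha_1}\le\Delta_n^\beta$, then $p=1$. If $\tau_n^{2\alpha_1}\ge\Delta_n^\beta$, rounding up in the definition of $p^*$ costs at most a factor $2$, so
\begin{equation}\label{eq:balance}
\delta^\beta\asymp\tilde\tau^{2\alpha_1}\asymp(\tau_n^2\Delta_n)^{\alpha_1\beta/(\alpha_1+\beta)} .
\end{equation}
In both cases $\delta\to0$ and $r\to0$. We take $n$ so large that $2^q\delta\le t_0/2$, $r\le1/2$ and $T_n\ge e$.

\subsection{Bias}
Define signed measures on $\R$ by
\[
\int\varphi\dd\kappa_j=\sum_{i=0}^lu_i\int\E\big[\varphi\big(\tilde\tau(i-\zeta)-h_jz\big)\big]K(z)\dd z,
\]
and let $\kappa=\kappa_1\otimes\dots\otimes\kappa_d$. Then
\[
\E\widehat\mu_{n,\bs h,p}(x)=\int\widetilde m(x+z)\,\kappa(\mathrm dz),
\]
where $\widetilde m=\sum_ia_im_{p,2^i\delta}$ if $p\ge2$, and $\widetilde m=\mu$ if $p=1$. Each $\kappa_j$ has mass one and bounded total variation. Its moments of orders $1,\dots,l-1$ vanish, by \eqref{eq:weights} and the choice of $K$. Moreover,
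\begin{equation}\label{eq:moment}
\int|z|^{\alpha_j}\,|\kappa_j|(\mathrm dz)\lesssim\tilde\tau^{\alpha_j}+h_j^{\alpha_j}\lesssim\tilde\tau^{\alpha_1}+r .
\end{equation}
Replace the $\kappa_j$ by Dirac masses at $0$, one at a time. At step $j$, use Taylor's formula of degree $\lceil\alpha_j\rceil-1$ in the $j$-th variable. This gives $|\int\mu(x+z)\,\kappa(\mathrm dz)-\mu(x)|\lesssim\tilde\tau^{\alpha_1}+r$.

By Proposition~\ref{prop:expansion} and \eqref{eq:weights}, $\widetilde m-\mu$ is bounded, and it is $O(\delta^{\beta/2})$ on the unit ball around $x$. By \eqref{eq:moment}, $|\kappa|(\{|z|>1\})\lesssim\tilde\tau^{\alpha_1}+r$. Therefore
\begin{equation}\label{eq:bias}
|\E\widehat\mu_{n,\bs h,p}(x)-\mu(x)|^2\lesssim r^2+\tilde\tau^{2\alpha_1}+\delta^\beta\mathbf 1_{p\ge2} .
\end{equation}

\subsection{Variance}
The estimator $\widehat\mu$ is a fixed linear combination of estimators $\widehat\nu$. Each has block length of order $\delta$ and a number of blocks of order $T_n/\delta$. For $h_i=r^{1/\alpha_i}$, Theorem~\ref{th:main}(ii) gives
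\begin{equation}\label{eq:var}
\Var(\widehat\mu_{n,\bs h,p}(x))\lesssim\frac{\delta}{T_nr^\varsigma}+\frac{L(r)}{T_nr^{\varsigma'}},
\end{equation}
where $L(r)=|\log r|$ if $d\le2$ or in case $D_1$, and $L(r)=1$ otherwise.

For $d=1$ one may also take $L(r)=1$. To see this, let $j=\lfloor t_0/\delta\rfloor$ and $f_k=F_k-\E F_0$. As in \eqref{eq:covsum}, the lags $k<j$ contribute at most $C(1/H+1/\delta)$ to the sum of absolute covariances. For $k\ge j$, \eqref{eq:smoothing} shows that $\E_{k+1-j}f_k$ is a centred function of $X_{(k+1-j)\delta}$ bounded by $C$. So Lemma~\ref{lem:ergodic} gives
\[
|\Cov(F_0,F_k)|=|\E[F_0\,\E_1f_k]|\le Ce^{-ck\delta}\,\E\big[|F_0|V(X_\delta)\big].
\]
With norms taken on $[0,\delta]$, equation \eqref{eq:sde} yields $\|X\|\le|U_0|+2\|W\|+b_0+\|X\|/5$. Also $|U_0|\le|x|+|x-\bar Y_0|+\tau^*|\zeta_0|$. Given $(W,\zeta_0)$, the density of $\bar Y_0$ is at most $C$ by Lemma~\ref{lem:density}(i). Hence
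\[
\E\big[|F_0|V(X_\delta)\big]\le Ce^{C|x|}\,\E\big[e^{C(\|W\|+\tau^*|\zeta_0|)}\big]\int|\Kh(z)|e^{C|z|}\dd z\lesssim1 .
\]
The lags $k\ge j$ thus contribute $O(1/\delta)$, locally uniformly in $x$, as required.

\subsection{Completion of the proof}
The definitions give $w_n/T_n=r_n^\varsigma v_n$ and $r_n^2\le v_n\le L_nr_n^2$, with $v_n=r_n^2$ if $d\ge3$.

Suppose first that $\delta\le w_n$, so that $r=r_n$. Then $r^2$ and both terms of \eqref{eq:var} are $O(v_n)$. With \eqref{eq:bias} and \eqref{eq:balance}, this proves the first two cases.

Suppose now that $\delta>w_n$. Then $r^{2+\varsigma}=\delta/T_n=(\delta/w_n)r_n^\varsigma v_n$, which gives
\[
r_n^2\le r^2\le(\delta/w_n)\,v_n .
\]
The first term of \eqref{eq:var} equals $r^2$. The second is nonincreasing in $r$, so it is $O(v_n)$. If $d\ne2$, it is even $O(r_n^2)$, hence $O(r^2)$. With \eqref{eq:bias}, this proves the third case.

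Finally, $\beta(\varsigma-\varsigma')\le2$ implies $w_n^\beta\ge L_nr_n^2\ge v_n$. Hence
\[
r^2+v_n\le2(\delta/w_n)\,w_n^\beta\le2\delta^\beta,
\]
and \eqref{eq:balance} gives the fourth case. \qed

\end{document}
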